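# A five-loop low-energy observable for precision Higgs analysis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Predictions for $H\to c\bar c$ and $H\to b\bar b$ inherit a perturbative uncertainty from moments of heavy-quark correlators, which are known only through $\mathcal O(\alpha_s^3)$. We show that the mass derivative of the second time moment of the pseudoscalar correlator is a finite observable proportional to $m^2$, and we determine its complete $\mathcal O(\alpha_s^4)$ correction. With four light flavors and $a=\alpha_s(\bar m)/\pi$, it equals $\bar m^2(1-0.333\,a-1.914\,a^2+2.954\,a^3+0.62\,a^4)$. Both partial widths can therefore be expressed through low-energy input at N$^4$LO. Independent variation of the renormalization scales between 5 and 15 GeV gives a perturbative uncertainty of 0.19% for both, compared with 0.33% (bottom) and 1.2% (charm) from the $e^+e^-$ moments. The value of the observable must be supplied by lattice QCD.

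## I. Introduction

Future lepton colliders aim to measure Higgs couplings to a fraction of a percent. The Yukawa contribution to $H\to Q\bar Q$ ($Q=c,b$) is known through $\mathcal O(\alpha_s^4)$ [1], and the running of the coupling and masses is known at five loops [2]. The step that connects the quark masses to low-energy observables lags one order behind.

Petrov, Pokorski, Wells and Zhang [3] exposed the consequences by trading $m_c$ and $m_b$ for the moments $\mathcal M_1^c$ and $\mathcal M_2^b$ of the $e^+e^-$ cross section. For customary scale ranges they found perturbative uncertainties of 1.2% in $\Gamma_{H\to c\bar c}$ and 0.33% in $\Gamma_{H\to b\bar b}$, growing quickly when lower scales are admitted. They named an $\mathcal O(\alpha_s^4)$ calculation as a possible remedy.

Later analyses have remained at $\mathcal O(\alpha_s^3)$. The convergence test of Ref. [4] leaves uncertainties equivalent to 2.9% and 0.56%. Ref. [5] reorganizes the same series with the principle of maximum conformality and estimates the next term. The lattice version of the method [6] has reached $m_b(m_b)=4.1923(63)$ GeV [7], or 0.35% in the width, again with third-order coefficients. The first five-loop calculation with massive quarks, that of the heavy-quark condensate, appeared only recently, and its authors list sum rules as a future application [8].

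In this paper we obtain the missing order by changing the observable. The second time moment of the pseudoscalar correlator is normally discarded because it diverges. Its mass derivative is finite, is as sensitive to the mass as $\mathcal M_1^c$, and does not involve the unknown five-loop massive diagrams. To our knowledge, no mass-sensitive heavy-quark moment has been given at this order before.

Gaining a loop by differentiating a divergent quantity is an old idea. It underlies the low-energy theorems for $H\to gg$ and $H\to\gamma\gamma$ [9], where the result is dimensionless and depends on the mass only through logarithms. It also gives $\mathcal O(\alpha_s^4)$ results for massless position-space correlators [10] and the Dirac spectral density [11]. These offer other routes to mass renormalization, which require a window of short distances or large eigenvalues. Differences of moments at two masses were used in Ref. [12] to reduce cutoff effects in the finite fourth moment. What we add is the observable itself, its five-loop expansion and power corrections, and its use in the Higgs widths. The multiloop inputs are taken from the literature.

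## II. Incorporating the second time moment into the analysis

Let $h$ and $h'$ be degenerate heavy valence quarks of bare mass $m_B$, and let $P=\bar h\gamma_5h'$. The sea contains $n_l$ massless quarks and $n_h\in\{0,1\}$ quarks degenerate with $h$, and we write $n=n_l+n_h$. In Euclidean space define

$$
C_B=\frac{4\pi^2}{3}\int d^4x\;x_4^2\,\langle P(x)P^\dagger(0)\rangle , \tag{1}
$$

with the sign chosen to make the correlator positive. We use a regulator with a nonsinglet chiral symmetry, so that the mass renormalizes multiplicatively and $m_BP$ needs no renormalization.

The momentum-space correlator has dimension two, so its overall divergence is a polynomial of degree two in the momentum and the masses. Eq. (1) selects the coefficient of $q^2$, whose divergence is therefore independent of all masses. Up to terms that vanish with the regulator,

$$
m_B^2C_B=\bar m^2(\mu)\,\bigl[C(a,L)+z\bigr],\qquad a=\frac{\alpha_s(\mu)}{\pi},\quad L=\ln\frac{\mu^2}{\bar m^2(\mu)} . \tag{2}
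$$

Here $\bar m$ and $C$ are $\overline{\rm MS}$ quantities, and $z$ is divergent but mass independent. In the notation of Ref. [13], $C=\bar C_0^{\,p}/2$. At lowest order $C=L$.

The ratio $\bar m(\mu)/m_B$ is also mass independent. Differentiating at fixed bare coupling thus removes $z$:

$$
\widehat O_h\equiv-m_B^4\,\frac{\partial C_B}{\partial m_B^2}=\bar m^2(\mu)\,F(a,L),\qquad F\equiv\frac{\partial C}{\partial L}. \tag{3}
$$

This is our observable. It is finite, independent of $\mu$, and defined entirely by bare quantities. For $n_h=1$ the derivative also acts on the sea quark. Our main case is $n_l=4$, $n_h=0$, which is the setup of Ref. [7].

No numerical derivative is required. Two valence masses on the same gauge ensemble give

$$
m_{B,1}^2\bigl[C_B(m_{B,2})-C_B(m_{B,1})\bigr]=\bar m_1^2(\mu)\int_{L_1}^{L_2}dL\,F(a,L), \tag{4}
$$

which is known to the same order as $F$. The left side is a different weighted sum of the correlators already used for the higher moments.

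## III. Recasting Higgs observables at five loops

We write

$$
\frac{da}{d\ln\mu^2}=-\beta=-\sum_i\beta_ia^{i+2},\qquad \frac{d\ln\bar m}{d\ln\mu^2}=-\gamma_m=-\sum_i\gamma_ia^{i+1},
$$

and introduce the operator $\Theta=2\gamma_m+\beta\,\partial_a$. On a series $x=\sum_kx_ka^k$ it acts as

$$
(\Theta x)_k=\sum_{j=0}^{k-1}\bigl(2\gamma_{k-1-j}+j\beta_{k-1-j}\bigr)x_j . \tag{5}
$$

The left side of Eq. (2) does not depend on $\mu$, and $dL/d\ln\mu^2=1+2\gamma_m$. Hence

$$
(1+2\gamma_m)\,\partial_LC-\Theta C=\gamma_C(a), \tag{6}
$$

where $\gamma_C$ is the anomalous dimension of the $q^2$ counterterm.

The same counterterm renormalizes the massless correlator, for which the scalar and pseudoscalar channels coincide. Write that correlator as $(3q^2/8\pi^2)\,\widetilde\Pi(a,\ell)$, with $\ell=\ln(-\mu^2/q^2)$. It obeys

$$
\partial_\ell\widetilde\Pi-\Theta\widetilde\Pi=\gamma_C(a). \tag{7}
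$$

Now let $c=C$ and $f=F$ at $L=0$, and let $p=\widetilde\Pi$ and $d=\partial_\ell\widetilde\Pi$ at $\ell=0$. Subtracting Eq. (7) from Eq. (6) gives

$$
f=\frac{d+\Theta\,(c-p)}{1+2\gamma_m}. \tag{8}
$$

By Eq. (5), $\Theta$ raises the order in $a$ by at least one. The five-loop coefficient $f_4$ therefore needs $c$ and $p$ only through $a^3$. The unknown five-loop massive constant $c_4$ does not enter. The dependence on $L$ follows by differentiating Eq. (6):

$$
(1+2\gamma_m)\,\partial_LF=\Theta F. \tag{9}
$$

Every ingredient of Eq. (8) is available. The renormalization group coefficients are [2]

$$
\begin{aligned}
\beta_0&=\tfrac{11}{4}-\tfrac n6,\qquad \beta_1=\tfrac{51}{8}-\tfrac{19}{24}n,\qquad \beta_2=22.320313-4.368924\,n+0.094039\,n^2,\\
\gamma_0&=1,\qquad\gamma_1=\tfrac{101}{24}-\tfrac5{36}n,\qquad \gamma_2=19.515625-2.284122\,n-0.027006\,n^2,\\
\gamma_3&=98.943414-19.107462\,n+0.276163\,n^2+0.005793\,n^3 .
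\end{aligned}\tag{10}
$$

The series $d$ is the scalar Adler function of Ref. [1], and $p$ is twice the bracket in Eq. (22) of Ref. [10]:

$$
\begin{aligned}
d_0&=1,\qquad d_1=\tfrac{17}3,\qquad d_2=51.566835-1.906962\,n,\\
d_3&=648.70937-63.741754\,n+0.929133\,n^2,\\
d_4&=9470.7593-1454.2803\,n+54.78258\,n^2-0.453744\,n^3,\\
p_0&=2,\qquad p_1=6.108439,\qquad p_2=60.184192-3.128739\,n,\\
p_3&=706.64426-73.643356\,n+0.960584\,n^2 .
\end{aligned}\tag{11}
$$

The axial Ward identity relates $c$ to the nonsinglet axial correlator at zero momentum [13]. Through three loops this is known from the $Z$ self-energy in the $\rho$ parameter [14]. The four-loop term is half of Eq. (57) of Ref. [13]:

$$
\begin{aligned}
c_0&=0,\qquad c_1=\tfrac1{12},\\
c_2&=-\tfrac{53}{24}+\tfrac{10}3\zeta_3+\tfrac34\zeta_4-\tfrac16B_4+\bigl(\tfrac1{72}-\tfrac49\zeta_3\bigr)n+\bigl(\tfrac13+\tfrac14\zeta_3\bigr)n_h,\\
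c_3&=-12.813485+3.469201\,n_l+4.073575\,n_h\\
&\quad-0.248615\,n_l^2-0.264172\,n_ln_h+0.041231\,n_h^2 .
\end{aligned}\tag{12}
$$

Here $B_4=16\,{\rm Li}_4(\tfrac12)+\tfrac23\ln^42-\tfrac23\pi^2\ln^22-\tfrac{13}{180}\pi^4=-1.762800$.

For $n_l=4$ and $n_h=0$, Eq. (8) becomes

$$
f=\frac{1+\frac53a+4.72536\,a^2+16.5856\,a^3+40.5235\,a^4}{1+2a+7.30556\,a^2+19.8941\,a^3+54.6059\,a^4}+\mathcal O(a^5). \tag{13}
$$

For general $n_l$ and $n_h=0$ we find

$$
\boxed{\begin{aligned}
\widehat O_h&=\bar m^2(\bar m)\Bigl[1+\textstyle\sum_kf_k\,a^k(\bar m)\Bigr],\\
f_1&=-\tfrac13,\qquad f_2=-\tfrac{149}{144}-\tfrac12\zeta_3-\tfrac5{72}n_l,\\
f_3&=18.97038-4.89098\,n_l+0.221710\,n_l^2,\\
f_4&=-90.585+34.5492\,n_l-3.40133\,n_l^2+0.116096\,n_l^3 .
\end{aligned}}\tag{14}
$$

Table I lists the cases of practical interest. The smallness of $f_4$ for $(n_l,n_h)=(4,0)$ is partly accidental, but the coefficients are modest in every case. For comparison, the three-flavor position-space series at its natural scale is $1+0.67a-16.3a^2-31a^3+497a^4$ [10].

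**Table I.** Coefficients of $\widehat O_h/\bar m^2(\bar m)$. In all cases $f_1=-1/3$.

| $(n_l,n_h)$ | $f_2$ | $f_3$ | $f_4$ |
|---|---|---|---|
| (3,0) | −1.8441 | 6.293 | −14.41 |
| (4,0) | −1.9135 | 2.954 | 0.62 |
| (3,1) | −1.9135 | 6.863 | 14.65 |
| (4,1) | −1.9830 | 3.756 | 25.92 |

We next eliminate the mass in favor of the observable, taking $n_l=4$ and $n_h=0$. Define

$$
t=\ln\frac{\mu^2}{\widehat O_h},\qquad y(t)=\frac{\bar m(\mu)}{\widehat O_h^{1/2}},\qquad a_h=a\bigl(\widehat O_h^{1/2}\bigr).
$$

At $\mu=\bar m$, both $t$ and $\ln y^2$ equal $t_0=-\ln f(a(\bar m))$. Substituting $a(\bar m)=a_h-\beta(a_h)t_0+\mathcal O(a_h^5)$ and iterating gives

$$
t_0=\tfrac13a_h+1.96908\,a_h^2-2.5351\,a_h^3-4.018\,a_h^4 .
$$

Evolving from $t_0$ to $t=0$, we obtain

$$
\begin{aligned}
\ln y^2(0)&=t_0\,[1+2\gamma_m(a_h)]-\beta_0a_h^2t_0^2+\mathcal O(a_h^5)\\
&=\tfrac13a_h+2.63575\,a_h^2+3.8383\,a_h^3+11.697\,a_h^4 .
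\end{aligned}\tag{15}
$$

Exponentiating and inserting the result into the Yukawa contribution to the width gives

$$
\boxed{\begin{aligned}
\Gamma_{H\to Q\bar Q}={}&\frac{3G_Fm_H}{4\sqrt2\,\pi}\,\widetilde R\,E^2\rho_Q^2\;\widehat O_h\\
&\times\Bigl[1+\tfrac13a_h+2.691\,a_h^2+4.723\,a_h^3+16.60\,a_h^4+\mathcal O(a_h^5)\Bigr].
\end{aligned}}\tag{16}
$$

The remaining factors are as follows.

- $\widetilde R=1+5.667a_H+29.15a_H^2+41.76a_H^3-825.7a_H^4$, with $a_H=\alpha_s^{(5)}(m_H)/\pi$ [1].
- $E=\bar m^{(5)}(m_H)/\bar m^{(4)}(\widehat O_h^{1/2})$ is the evolution factor of a light quark mass. It is known with five-loop running [2] and four-loop threshold matching [15].
- $\rho_Q=\bar m_Q/\bar m_h$ is a scale-independent ratio of bare masses, fixed by tuning to a measured quantity such as the $J/\psi$ or $\eta_b$ mass. In a four-flavor simulation, the effect of $b$ loops on this tuning must be included in $\rho_Q$.

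Every perturbative factor in Eq. (16) is thus known at N$^4$LO. Electroweak, top-induced and $m_Q^2/m_H^2$ corrections are added as usual. As in Ref. [7], the reference mass can be taken near $m_b$ for both widths, so no expansion at the charm scale is needed.

## IV. Gluon virtualities and power corrections

We now calculate the one-gluon kernel of $\widehat O_h$ directly. It checks Eq. (14) without using Eqs. (11) and (12), and it gives the leading corrections to the massless-sea perturbative result.

Let $S=(\gamma\cdot D+m)^{-1}$ and $\Delta=SS^\dagger=S^\dagger S=[m^2-(\gamma\cdot D)^2]^{-1}$. The integrand of Eq. (1) is the squared modulus of the kernel of $[x_4,S]=S\gamma_4S$. With traces taken per unit volume, rotational invariance gives

$$
C_B=\frac{4\pi^2}{3}\langle{\rm Tr}\,\gamma_4\Delta\gamma_4\Delta\rangle=\frac{\pi^2}{3}\langle{\rm Tr}\,\gamma_\mu\Delta\gamma_\mu\Delta\rangle . \tag{17}
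$$

Expand $\Delta$ in $\frac g2\sigma_{\mu\nu}G_{\mu\nu}$ around $\Delta_s=(m^2-D^2)^{-1}$, and use $\gamma_\mu\sigma_{\alpha\beta}\gamma_\mu=0$. To second order in the gluon field,

$$
{\rm Tr}\,\gamma_\mu\Delta\gamma_\mu\Delta=16\,{\rm tr}\bigl[\Delta_s^2+g^2G_{\mu\nu}\Delta_sG_{\mu\nu}\Delta_s^3\bigr], \tag{18}
$$

where tr excludes the Dirac indices. The field-dependent part converges at fixed gluon momentum $k$, so four-dimensional algebra is legitimate.

Put $\xi=x(1-x)$ and $M^2=m^2+\xi k^2$, and abbreviate

$$
[X]=\frac{g^2}{128\pi^2}\int\!\frac{d^4k}{(2\pi)^4}\,G^a_{\mu\nu}(k)\,G^a_{\mu\nu}(-k)\int_0^1\!dx\,X .
$$

The scalar vacuum polarization is ${\rm tr}\ln\Delta_s^{-1}=[-(1-4\xi)\ln M^2]$. Applying $-\partial^2/\partial(m^2)^2$ gives ${\rm tr}\,\Delta_s^2=[-(1-4\xi)/M^4]$. Feynman parametrization of the second term in Eq. (18) gives $[2x^2/M^4]=[(1-2\xi)/M^4]$. Adding the two,

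$$
\delta C=\frac{g^2}{12}\int\!\frac{d^4k}{(2\pi)^4}\,G^a_{\mu\nu}(k)\,G^a_{\mu\nu}(-k)\int_0^1\!\frac{\xi\,dx}{(m^2+\xi k^2)^2}. \tag{19}
$$

For a perturbative gluon, $G^a_{\mu\nu}G^a_{\mu\nu}\to48$. Applying $-m^2\partial/\partial m^2$ and setting $\tau=k^2/m^2$, we obtain a virtuality distribution in the sense of Ref. [16]:

$$
\delta F=a\int_0^\infty\frac{d\tau}{\tau}\,w(\tau),\qquad w(\tau)=\int_0^1\!dx\,\frac{2\xi\tau^2}{(1+\xi\tau)^3}. \tag{20}
$$

It is positive and vanishes as $\tau^2$ in the infrared. At large $\tau$ it tends to 2, and the resulting divergence is the renormalization of the factor $m_B^2$ in Eq. (3). Its Mellin transform is a product of two beta integrals:

$$
\int_0^\infty\! d\tau\,\tau^{-u-1}w(\tau)=\frac2uB(u),\qquad B(u)=\frac{\Gamma(1+u)^3\,\Gamma(2-u)}{\Gamma(1+2u)},\qquad 0<{\rm Re}\,u<2 . \tag{21}
$$

The standard large-$\beta_0$ formula, Eq. (21) of Ref. [17] applied to a quantity proportional to $\bar m^2$, now fixes the highest power of $n_l$ at every order:

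$$
f_k\big|_{n_l^{k-1}}=\Bigl(-\frac{n_l}6\Bigr)^{k-1}\Bigl[2\,(k-1)!\,e_k-\frac{2g_k}{k}\Bigr]. \tag{22}
$$

Here $e^{5u/3}B(u)=\sum_ke_ku^k$, and $\gamma_m=a\sum_kg_k(\beta_0a)^k$ in that limit. For $k=1,\dots,4$,

$$
e_k=\tfrac23,\ -\tfrac5{18},\ 1.786830,\ -2.094330,\qquad g_k=\tfrac56,\ -\tfrac{35}{36},\ -1.251336,\ -0.110625 .
$$

Eq. (22) gives $-\frac13$, $-\frac5{72}n_l$, $0.221710\,n_l^2$ and $0.116096\,n_l^3$, all in agreement with Eq. (14). The last of these tests the normalization and subtraction conventions of $c_3$, $p_3$ and $d_4$ together. We use this limit only as a check. Replacing $-n_l/6$ by the full $\beta_0$ would give $f_3\approx35$ and $f_4\approx-230$ for $n_l=4$, far larger than the true values.

The kernel also gives the effect of a massive sea quark. With $r=m_{\rm sea}^2/m^2$, the gluon propagator changes from the massless case by the relative amount $a\int_0^1dx\,\xi\ln[1+r/(\xi\tau)]$. The Mellin representation of the logarithm and Eq. (21) yield

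$$
\begin{aligned}
\delta F&=a^2\!\int_{\frac12-i\infty}^{\frac12+i\infty}\!\frac{du}{2\pi i}\,\frac{\pi^3\cos\pi u}{\sin^3\pi u}\,\frac{(1-u)^2\,r^u}{(1-2u)(3-2u)}\\
&=a^2\Bigl[r-r^2\bigl(\tfrac16\ln^2r-\tfrac29\ln r+\tfrac{13}{27}\bigr)+\dots\Bigr].
\end{aligned}\tag{23}
$$

For a charm sea quark and $m_h=m_b$ we have $r\approx0.048$, and $\widehat O_h$ shifts by 0.02%.

The corresponding $\delta C$ has an extra $1/u$ in the integrand. At $r=1$ its residues give

$$
\frac{\delta C}{a^2}=-\sum_{j\ge1}\Bigl[\frac1{3j^3}-\frac1{8(j-\frac12)^3}+\frac1{24(j-\frac32)^3}\Bigr]=\frac13+\frac{\zeta_3}4 .
$$

This reproduces the $n_h$ term of $c_2$ in Eq. (12).

Finally, setting $k=0$ in Eq. (19) gives the gluon condensate contribution,

$$
\delta F=\frac{\pi^2}{9m^4}\Bigl\langle\frac{\alpha_s}{\pi}G^2\Bigr\rangle . \tag{24}
$$

For the range $0.006\pm0.012\ {\rm GeV}^4$ used in Ref. [3], this is below $10^{-4}$ at the bottom mass.

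For lighter reference masses the term can be removed, in the spirit of the moment combinations discussed in Ref. [17]. It scales as $e^{2L}$, so it cancels in $F-\frac12\partial_LF$. The same operation multiplies $B(u)$ by $1-u/2$, which removes the leading infrared renormalon of Eq. (21). By Eq. (9) this combination is also known at five loops. For $n_l=3$, $n_h=0$ and $L=0$,

$$
F-\tfrac12\partial_LF=1-\tfrac43a-2.927\,a^2+11.55\,a^3-43.5\,a^4 . \tag{25}
$$

## V. Theoretical uncertainties of the partial widths

To compare with Ref. [3] we use the same prescription. The mass is solved for iteratively, with separate scales $\mu_m$ for the mass and $\mu_\alpha$ for the coupling. Our benchmark is $\widehat O_h^{1/2}=4.13$ GeV and $a_h=0.072$, which corresponds to $\bar m_h\approx4.2$ GeV. The four corrections in the bracket of Eq. (16) are then 2.40%, 1.40%, 0.18% and 0.045%.

Write $y=1+\sum_ky_k(t)\,a^k(\mu)$. Integrating $\partial_ty=(\beta\partial_a-\gamma_m)y$ from Eq. (15) gives

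$$
\begin{aligned}
y_1&=\tfrac16-t,\\
y_2&=1.33176-3.47222\,t-0.54167\,t^2,\\
y_3&=2.1396-5.8039\,t-5.2755\,t^2-0.5718\,t^3,\\
y_4&=7.055-12.989\,t-18.235\,t^2-9.731\,t^3-0.7504\,t^4 .
\end{aligned}\tag{26}
$$

We evaluate these at $t_m=t(\mu_m)$. With $a=a(\mu_\alpha)$ and $D=t_\alpha-t_m$, we substitute

$$
a(\mu_m)=a\bigl[1+\beta_0Da+(\beta_0^2D^2+\beta_1D)a^2+(\beta_0^3D^3+\tfrac52\beta_0\beta_1D^2+\beta_2D)a^3\bigr]
$$

and truncate at $a^3$ or $a^4$. Both widths are proportional to $[y/U(t_m)]^2$, where $U(t)=\bar m(\mu)/\bar m(\widehat O_h^{1/2})$. Five-loop running, with $\beta_3=31.387$, $\beta_4=56.94$ and $\gamma_4=111.59$, gives:

| $t$ | −1.2 | 0 | 0.4 | 1.5 | 2.6 |
|---|---|---|---|---|---|
| $\mu$ (GeV) | 2.3 | 4.1 | 5.0 | 8.7 | 15.2 |
| $a$ | 0.09086 | 0.072 | 0.067437 | 0.057549 | 0.050292 |
| $U$ | 1.14299 | 1 | 0.96403 | 0.88348 | 0.82148 |

Table II follows from these numbers by direct substitution.

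**Table II.** Percent shift of either width relative to the fourth-order result at $t_m=t_\alpha=0$. Third-order values are in parentheses.

| | $t_\alpha=0$ | $t_\alpha=0.4$ | $t_\alpha=1.5$ | $t_\alpha=2.6$ |
|---|---|---|---|---|
| $t_m=0$ | 0 (−0.04) | −0.02 (−0.10) | −0.14 (−0.33) | −0.29 (−0.58) |
| $t_m=0.4$ | 0.01 (0.00) | 0.01 (0.02) | 0.03 (0.08) | 0.08 (0.17) |
| $t_m=1.5$ | 0.01 (−0.01) | 0.01 (−0.01) | 0.10 (0.32) | 0.37 (0.94) |
| $t_m=2.6$ | −0.05 (0.33) | 0.00 (0.16) | 0.08 (0.22) | 0.32 (0.87) |

We also consider a common scale. The first correction in Eq. (26) vanishes at $t=1/6$, and a factor of two around that scale is approximately $-1.2\le t\le1.5$. At $t_m=t_\alpha=-1.2$ the shift is 0.01% (−0.12%). Table III collects half the spread of the evaluated points for each choice.

**Table III.** Perturbative uncertainty of the widths, in percent. The charm entries in the last column use the ranges 2–4 GeV and $m_c$–4 GeV.

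| Scale variation | $\widehat O_h$, $\mathcal O(\alpha_s^3)$ | $\widehat O_h$, $\mathcal O(\alpha_s^4)$ | $e^+e^-$ moments, $b\bar b$ / $c\bar c$ |
|---|---|---|---|
| independent, 5–15 GeV | 0.47 | **0.19** | 0.33 / 1.2 [3] |
| independent, 4.1–15 GeV | 0.76 | **0.33** | 0.56 / 2.9 [4] |
| common, 2.3–8.7 GeV | 0.22 | **0.05** | – |

At third order our observable has a larger spread than $\mathcal M_2^b$, so the improvement for the bottom quark is due to the new order. In the second row we discard no scale choices, whereas Ref. [4] removes slowly converging series. Most of the further improvement for charm comes from using the mass ratio $\rho_c$, as in Ref. [7].

These spreads are conventional estimates and not bounds. They depend on the form of the expansion, and independent variation down to 2 GeV would still give percent-level shifts. As a separate measure, the unknown coefficient $f_5$ changes the widths by about $-(1+2\gamma_m)f_5a_h^5/f\approx-2.4\times10^{-6}f_5$. A shift of 0.1% would require $|f_5|\approx400$.

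Parametric uncertainties enter through $\widehat O_h$, $\rho_Q$ and $\alpha_s$, and the new order does not reduce them. At fixed $\rho_Q$ and $\alpha_s(m_Z)$, Eq. (9) gives $\Delta\Gamma/\Gamma\approx1.2\,\Delta\widehat O_h/\widehat O_h$.

The main practical challenge will be the continuum limit. At short times the integrand of Eq. (4) behaves as $(m_1^2-m_2^2)|x_4|$, up to logarithms. This is the same power as in the fourth moment, whose cutoff effects are larger than those of the higher moments and are logarithmically enhanced [7,12]. Fine lattices, or reference masses somewhat below $m_b$, will be needed.

## VI. Conclusions

The perturbative link between heavy-quark correlators and the Higgs partial widths can be extended to $\mathcal O(\alpha_s^4)$ without a five-loop massive calculation. The mass derivative of the second pseudoscalar moment is fixed at that order by Eq. (8), with the coefficients in Eq. (14). An independent calculation confirms the leading flavor dependence at each order. It also shows that charm-mass and condensate corrections are at most a few parts in $10^4$ at the bottom mass.

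Eq. (16) expresses both widths through this observable at N$^4$LO. Under the prescription of Ref. [3], the perturbative uncertainty falls from 0.33% for bottom and 1.2% for charm to 0.19% for both.

We have not obtained new central values for the widths, because $\widehat O_h$ has yet to be evaluated on the lattice. The five-loop corrections to the $e^+e^-$ moments themselves also remain unknown. The correlators required for Eq. (4) are the ones already computed at several valence masses in Ref. [7], so the next step is an analysis of their second moments.
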